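\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Projective planes and Cirel'son bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bell expression of Buhrman and Massar, which is the
probability that $a-b=xy$ when settings and outcomes belong to a field
with $q$ elements. Its quantum value is known to be at most
$1/q+(q-1)/q^{3/2}$. We show that this Cirel'son bound is
asymptotically exact, constant included: for every prime power $q$,
commuting measurements reach $q^{-1/2}-4/q$. The proof uses $SU(3)$ webs
to construct positive operators on the points and lines of any finite
projective plane which obey exactly the incidence equation of a subplane
of order $\sqrt q$, even when $\sqrt q$ is irrational. We do not know
whether these correlations can be approached in finite dimension. For
$q=4$ we show that two pairs of qubits attain the bound exactly, so that
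the quantum value is $5/8$.
\end{abstract}

\maketitle

\section{Introduction}

Separated measurements on an entangled state can be more strongly
correlated than any local hidden variable (lhv) model allows \cite{B}.
They are nevertheless less strongly correlated than the absence of
signalling would permit \cite{PR}. For the CHSH expression \cite{CHSH}
the quantum limit was found by Cirel'son \cite{C}. Few such limits are
known when the numbers of settings and outcomes are large.

Buhrman and Massar \cite{BM} introduced a natural family on which to
study this question. The settings $x,y$ and the outcomes $a,b$ take $q$
values, and $B^q$ is the probability that $a-b=xy$ for uniformly random
settings. They worked modulo $q$. Following \cite{BS} we work in the
field $\mathbb F_q$, which is the same thing when $q$ is prime. They
proved, for $q=2$ and $q=3$, that quantum correlations obey
\begin{equation}
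B^q\leq {1\over q}+{q-1\over q\sqrt q}\ .
\label{upper}
\end{equation}
Bavarian and Shor \cite{BS} extended this to all prime powers (see also
\cite{RAM}), and asked whether it is tight, either exactly or
asymptotically.

The evidence has been mixed. For $q=3$ the bound is not attained. The
true value $1/3+2\cos(\pi/18)/3\sqrt3$ was found in \cite{Ji,LLD} and
has recently been certified exactly \cite{KLM}. The analogous bound is
attained if suitable phases are inserted in the Bell expression
\cite{Kan}, but this changes the problem. When $q$ is a square, lhv
models already reach a value of order $q^{-1/2}$, by using a subfield
\cite{BS}. For large primes the best published lower bound known to us
is classical and of order $q^{-2/3}$ \cite{PP}. The new incidence
theorem of Lewko \cite{Lew}, see also \cite{MX}, shows that lhv models
can do no better than this order.

Our main result determines the leading term of the quantum value. Let
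$B^q({\rm com})$ be the supremum of $B^q$ over all states and all
measurements such that Alice's operators commute with Bob's. Then for
every prime power $q$
\begin{equation}
{1\over\sqrt q}-{4\over q}\ \leq\ B^q({\rm com})\ \leq\
{1\over\sqrt q}+{1\over q}\ .
\label{main}
\end{equation}
Thus the ratio of $B^q({\rm com})$ to the bound (\ref{upper}) tends to
one, and no level of the semidefinite hierarchy of \cite{NPA} can lower
that bound by more than $5/q$. The scope of this statement should be
kept in mind. Commuting measurements can be more powerful than
measurements on a finite dimensional tensor product \cite{MIP}. Our
construction does not provide a finite dimensional realisation, and the
question of \cite{BS} remains open in that model.

The idea is geometric. When $q$ is a square, the projective plane over
$\mathbb F_q$ contains a Baer subplane, of order $\sqrt q$. The
indicator functions of its points $p$ and lines $\ell$ obey
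\begin{equation}
\sum_{p\in\ell}1_p=1+\sqrt q\;1_\ell\ .
\label{baer}
\end{equation}
We shall solve this equation for every $q$, with positive operators in
place of the indicators.

To do so we first show that two solutions of the same planar relations,
called cell systems, define a positive trace on an algebra of walks.
This step adapts the linking algebras of quantum group theory
\cite{BDV,DY} and their Weingarten formula \cite{BC}. Algebras of this
kind were used to obtain commuting strategies for graph isomorphism
games in \cite{MR}. The planar relations we need are those of
Kuperberg's $SU(3)$ webs \cite{Kup}.

We then exhibit two cell systems. One lives on a cone over the
projective plane. The other lives on a half line, and is a real
parameter version of the $\mathcal A^*$ cells computed by Evans and Pugh
\cite{EP}. Webs have been realised on buildings in positive
characteristic \cite{Jo,Mc}. The real solution on the cone, and its
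pairing with the half line, are to our knowledge new. The resulting
operators satisfy (\ref{baer}) exactly, and we turn them into
measurements at a cost of order $1/q$. Finally we treat $q=4$, where a
direct construction attains (\ref{upper}) in finite dimension.

\section{Non Local Correlations}\label{setup}

We consider correlations
$P(a,b|x,y)=\langle\psi|M_{x,a}L_{y,b}|\psi\rangle$, where the
$M_{x,a}$ and $L_{y,b}$ are positive, $\sum_aM_{x,a}=\sum_bL_{y,b}=1$,
and every $M$ commutes with every $L$. The Bell expression is
\begin{equation}
B^q={1\over q^2}\sum_{a-b=xy}P(a,b|x,y)\ .
\end{equation}

Let us recall why (\ref{upper}) holds in this generality \cite{RAM}.
Take a non trivial additive character $\chi$ of $\mathbb F_q$ and form
the contractions $\hat M_{x,k}=\sum_a\chi(ka)M_{x,a}$ and
$\hat L_{y,k}=\sum_b\chi(-kb)L_{y,b}$. Then
\begin{equation}
B^q={1\over q^3}\sum_{k,x,y}\chi(-kxy)
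\langle\psi|\hat M_{x,k}\hat L_{y,k}|\psi\rangle\ .
\label{fourier}
\end{equation}
The terms with $k=0$ give $1/q$. For $k\neq0$ the matrix $\chi(-kxy)$
has norm $\sqrt q$, so the sum over $x,y$ has modulus at most
$q^{3/2}$. This proves (\ref{upper}), and with it the right half of
(\ref{main}).

For the left half it is enough to find both families of measurements
inside one von Neumann algebra with a tracial state $\tau$. Indeed on
the Hilbert space $L^2(\tau)$ Alice can multiply on the left and Bob on
the right. These actions commute, and the state $|\psi\rangle=1$ gives
$P(a,b|x,y)=\tau(M_{x,a}L_{y,b})$.

We regard $(x,a)$ as a point $p$ of the plane, and $(y,b)$ as the line
$\ell$ with equation $a=xy+b$. The parties win when $p\in\ell$. We
complete the plane to a projective plane, which has $N$ points and $N$
lines, and use throughout the notation
\begin{gather}
N=q^2+q+1,\qquad r=\sqrt q,\qquad K=q+1-r,\nonumber\\
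\beta=r+1/r,\qquad n=\beta^2-1=N/q\ .
\end{gather}
Note that $N=K(q+1+r)$.

Let $S_{\ell p}$ be $1$ if $p\in\ell$ and $0$ otherwise, and let $J$ be
the all ones matrix. The axioms of a projective plane give $SS^T=q+J$
and $SJ=JS=(q+1)J$. It follows that
\begin{equation}
U={1\over r}\Big(S-{K\over N}J\Big)
\label{U}
\end{equation}
is an orthogonal matrix.

\section{Constructing Traces in Terms of Webs}\label{trace}

Consider a directed graph $\Gamma$ in which each vertex has finitely
many neighbours and each ordered pair of vertices carries at most one
edge. Loops are allowed. Give each vertex a weight $\mu_v>0$. Give each
triangle $u\to v\to t\to u$ a real number $w_{uvt}$, invariant under
cyclic permutations, and put $w=0$ on all other triples.

These data form a \emph{cell system} if three conditions hold. First,
for each vertex $u$,
\begin{equation}
\sum_{v:\,u\to v}\mu_v=\sum_{v:\,v\to u}\mu_v=n\mu_u\ .
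\label{C1}
\end{equation}
Second, for each edge $u\to v$,
\begin{equation}
\sum_t\mu_t\,w_{uvt}^2=\beta\ .
\label{C2}
\end{equation}
Third, whenever both $u$ and $u'$ have edges to both $v$ and $v'$,
\begin{equation}
\sum_t\mu_t\,w_{uvt}w_{u'vt}w_{uv't}w_{u'v't}
={\delta_{uu'}\over\mu_u}+{\delta_{vv'}\over\mu_v}\ .
\label{C3}
\end{equation}
Up to normalisation these are Ocneanu's equations \cite{EP}. They are
preserved by the rescaling $\mu\to\lambda\mu$, $w\to w/\sqrt\lambda$.

A \emph{walk} is a sequence of vertices with a sign attached to each
step: $+$ if the step follows an edge, $-$ if it runs against one. The
sequence of signs is the \emph{type} of the walk. Walks span a
$*$-algebra. The product is concatenation, or zero if the endpoints do
not match, and the adjoint is reversal. The walk of length zero at $v$
is a projection $1_v$.

Our first result is the following. \emph{Let $\Gamma$ and $\Gamma'$ be
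cell systems with the same $\beta$, and let $\Gamma'$ have a vertex $o$
of weight $1$ which carries a loop. Then eq.~(\ref{tau}) below defines a
positive trace on the algebra of walks of $\Gamma$, with
$\tau(1_v)=\mu_v$.}

To define the trace we need webs. A \emph{web} is a directed planar
graph in a disc, taken up to isotopy. Its interior vertices are
trivalent sources or sinks, its free ends lie on the boundary, and it
may contain closed loops. Its type $\sigma$ is the sequence of signs
which records the directions of the ends, read from a marked boundary
point. Kuperberg's rules for simplifying webs are:
\begin{itemize}
\item a closed loop is erased and gives a factor $n$;
\item a two sided face is replaced by a single strand and gives a
factor $\beta$;
\item a four sided face is replaced by the sum of the two ways of
joining its four legs in adjacent pairs.
\end{itemize}

We use the following facts about this calculus \cite{Kup}. Modulo the
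rules, the real span of the webs of type $\sigma$ has the same dimension
as the space of $SU(3)$ invariants in the corresponding product of
triplets and antitriplets. This dimension is $1$ for the empty type and
for $+-$, and it is $2$ when there are two ends of each sign. In
particular a web without ends reduces to a number, which depends only on
the web as drawn on the sphere. If $f$ and $g$ have the same type, we
write $\langle f,g\rangle$ for the number obtained by gluing $f$ along
its whole boundary to the mirror image of $g$, with the arrows of the
latter reversed.

A cell system evaluates webs as follows. Colour the faces by vertices of
$\Gamma$ so that, across each strand, there is an edge from the colour
on its left to the colour on its right. The boundary arcs between
consecutive ends then carry a closed walk $\gamma$ of type $\sigma$, and
each trivalent vertex is surrounded by a triangle. Put
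\begin{equation}
Z_\Gamma(f,\gamma)=\sum_{\rm colourings}\ \prod_{\rm vertices}w\
\prod_{{\rm faces}\ R}\mu_R^{\,e(R)-b(R)}\ .
\label{Z}
\end{equation}
The sum is finite and runs over the colourings with boundary $\gamma$.
Here $\mu_R$ is the weight of the colour of $R$, $e(R)$ is the Euler
characteristic of $R$, and $b(R)$ is the number of boundary arcs it
contains. If there are no ends we take $b=0$.

The Euler characteristic is additive. Hence when webs are glued their
evaluations multiply, and the colour of each arc which disappears is
summed with one factor $\mu$. Equations (\ref{C1}), (\ref{C2}) and
(\ref{C3}) say precisely that $Z_\Gamma$ agrees on the two sides of the
three rules, so $Z_\Gamma$ respects these rules inside any web. Gluing
two discs into a sphere, and reducing the result to the empty web, gives
for every vertex $v$
\begin{equation}
\sum_{\gamma:\,v_0=v}\mu_{v_0}\cdots\mu_{v_{k-1}}
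Z_\Gamma(f,\gamma)Z_\Gamma(g,\gamma)=\mu_v^2\langle f,g\rangle\ ,
\label{glue}
\end{equation}
where $v_0,\ldots,v_{k-1}$ are the colours of the $k$ arcs.

Therefore $\langle\cdot,\cdot\rangle$ is positive semidefinite, and its
null vectors evaluate to zero in every cell system. Let $W_\sigma$ be
the Euclidean space obtained by dividing them out. There is then a
unique vector $z_\Gamma(\gamma)\in W_\sigma$ such that
$Z_\Gamma(f,\gamma)=\langle f,z_\Gamma(\gamma)\rangle$ for all $f$. Let
$o_\sigma$ be the walk of type $\sigma$ in $\Gamma'$ which stays at $o$.
For a closed walk $\gamma$ of type $\sigma$ we define
\begin{equation}
\tau(\gamma)=\langle z_\Gamma(\gamma),z_{\Gamma'}(o_\sigma)\rangle\ ,
\label{tau}
\end{equation}
and we let $\tau$ vanish on walks which are not closed.

The empty web gives $\tau(1_v)=\mu_v$. Moving the marked point is an
isometry between the spaces $W_\sigma$, and it does not affect
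(\ref{Z}). So $\tau(\gamma)$ does not depend on where $\gamma$ starts,
which means that $\tau$ is a trace.

It remains to prove positivity. Since $\tau(\xi\eta^*)=0$ unless the
walks $\xi,\eta$ have the same endpoints, we may fix these endpoints
$u,v$. Fix also a finite set of types, and consider all walks from $u$
to $v$ with these types. We must show that the matrix $\tau(\xi\eta^*)$
is positive semidefinite.

Draw webs in a rectangle, with one of the chosen types at the top and
one at the bottom. Stacking and reflection make their complex span into
a $*$-algebra. For $\xi=(v_0,\ldots,v_k)$ put
$m(\xi)^2=\mu_{v_0}\cdots\mu_{v_k}/(\mu_{v_0}\mu_{v_k})$. By the gluing
rule, the matrices
\begin{equation}
\pi(f)_{\xi\eta}=m(\xi)m(\eta)Z_\Gamma(f,\xi\eta^*)
\end{equation}
form a $*$-representation of this algebra. (Entries whose types do not
match those of $f$ are zero.)

By (\ref{glue}), the elements killed by these representations for all
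$u,v$ are exactly the null vectors. The quotient $\mathcal E$ is
therefore a finite direct sum of matrix algebras. As an inner product
space it is the orthogonal sum of the complexified spaces $W_\sigma$
which occur in it. Its inner product is ${\rm Tr}(g^*f)$, where ${\rm
Tr}$ is the trace that joins the top of a web to its bottom. The walks
from $o$ to $o$ in $\Gamma'$ give a second representation $\pi'$ of
$\mathcal E$, and $m(o_\sigma)=1$.

For an orthonormal basis $f_i$ of $\mathcal E$, consider
\begin{equation}
\Omega=\sum_i\pi(f_i)\otimes\overline{\pi'(f_i)}\ ,
\end{equation}
which does not depend on the basis. First take the $f_i$ in the real
spaces $W_\sigma$. If $\xi,\eta$ have types $\sigma,\sigma'$, we see
that the entry of $\Omega$ between $\xi\otimes o_\sigma$ and
$\eta\otimes o_{\sigma'}$ is $m(\xi)m(\eta)\tau(\xi\eta^*)$.

Next take the $f_i$ to be normalised matrix units. Then $\Omega$ is a
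sum, over the blocks of $\mathcal E$, of positive multiples of the
operators
$\Omega_0=\sum_{i,j}\pi(e_{ij})\otimes\overline{\pi'(e_{ij})}$. Each
$\Omega_0$ is Hermitian and obeys $\Omega_0^2=D\Omega_0$, where $D$ is
the size of the block. Hence $\Omega\geq0$, and so is each of its
principal submatrices. This proves that $\tau$ is positive.

\section{Exact Quantum Subplanes}\label{exact}

We now construct the two cell systems, and show that their trace yields
an exact solution of (\ref{baer}). Only the axioms of a projective plane
of order $q$ are used in this section.

\emph{The cone.} A flag is a point together with a line through it. The
vertices of $\Gamma$ are the triples $(i,j,\phi)$ with integers
$i,j\geq0$. The set $\phi$ is contained in a flag, it has a point
exactly when $i>0$, and it has a line exactly when $j>0$. There is an
edge $(i,j,\phi)\to(i',j',\phi')$ when $\phi\cup\phi'$ is contained in a
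flag and
$$(i'-i,j'-j)\in\{(1,0),(-1,1),(0,-1)\}\ .$$
Thus $\Gamma$ consists of one sector of the triangular lattice for each
flag, and the sectors are glued along their walls $i=0$ and $j=0$.

Call $i+j$ the height. A vertex of height $h$ has $\mu=q^{-h}$, and a
triangle whose lowest vertex has height $h$ has $w=r^{h+1/2}$.

To check (\ref{C1}), divide by $\mu_u$. At the apex the sums are $N/q$.
At an interior vertex they are $q+1+1/q$. At any other vertex one sum is
$(q+1)+1/q$ and the other is $q+(q+1)/q$. All these numbers equal $n$.

There are three kinds of edges. We list the heights of their ends, the
heights of the third vertices $t$ of the triangles containing them, and
the corresponding values of $w^2$ and $\mu_tw^2$:
$$
\begin{array}{l|c|c|c|c}
&\mbox{ends}&t&w^2&\mu_tw^2\\ \hline
\mbox{level}&h,h&h-1&r^{2h-1}&r\\
&&h+1&r^{2h+1}&1/r\\ \hline
\mbox{not in a wall}&h,h+1&h&r^{2h+1}&r\\
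&&h+1&r^{2h+1}&1/r\\ \hline
\mbox{in a wall}&h,h+1&h+1&r^{2h+1}&1/r
\end{array}
$$
Each row stands for one triangle, except the last, which stands for
$q+1$ triangles. The last column gives (\ref{C2}). The table also shows
that for every edge $u\to v$
\begin{gather}
\sum_t\mu_tw_{uvt}^4={1\over\mu_u}+{1\over\mu_v}\ ,\label{diag}\\
w_{uvt}^2w_{uvt'}^2={1\over\mu_u\mu_v}\ ,\label{rhomb}
\end{gather}
where in (\ref{rhomb}) $t\neq t'$ belong to any two triangles on that
edge.

The link of a vertex is the bipartite graph which joins an outgoing to
an incoming neighbour when the three form a triangle. At the apex the
link is the incidence graph of the plane. At an interior vertex it is a
hexagon. Elsewhere it consists of two vertices joined by $q+1$ disjoint
paths of length three. In each case two distinct vertices on the same
side have exactly one common neighbour.

We can now check (\ref{C3}). If $u=u'$ and $v=v'$, it is (\ref{diag}).
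If $u\neq u'$ and $v=v'$, the link of $v$ shows that exactly one $t$
contributes. By (\ref{rhomb}) for the edge $v\to t$, its contribution is
$1/\mu_v$. The case $u=u'$, $v\neq v'$ is the same, with the link of $u$
and the edge $t\to u$. If $u\neq u'$ and $v\neq v'$, no $t$ contributes,
since its link would contain a cycle of length four.

\emph{The half line.} The vertices of $\Gamma'$ are the integers
$j\geq0$, with an edge $j\to j'$ whenever $|j-j'|\leq1$. Let
$$f_j={r^{j+1/2}-r^{-j-1/2}\over r-r^{-1}}\ .$$
These numbers obey $f_{-1}=-f_0$ and
\begin{equation}
f_{j-1}+f_{j+1}=\beta f_j\ ,\qquad f_{j-1}f_{j+1}=f_j^2-1\ .
\label{f}
\end{equation}
Put $\mu_j=f_{j+1}^2-f_j^2$, so that $\mu_{-1}=0$, and
$$a_j={f_j\over f_{j+1}}\ ,\quad b_j={f_{j+2}\over f_{j+1}}\ ,\quad
c_j={1\over f_jf_{j+1}}\ .$$
The triangles are given the values
\begin{gather}
w_{j,j,j}=(-1)^j\sqrt{c_j/\mu_j}\ ,\qquad
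w_{j,j,j+1}=\sqrt{a_j/\mu_j}\ ,\nonumber\\
w_{j,j+1,j+1}=\sqrt{b_j/\mu_{j+1}}\ .
\end{gather}

Since $\mu_j$ is a linear combination of $q^j$ and $q^{-j}$, (\ref{C1})
holds. For the other two conditions write $F=f_j^2$ and $G=f_{j+1}^2$.
From (\ref{f}) we get $\beta f_jf_{j+1}=F+G-1$ and
$$F\mu_{j+1}=(G-1)^2-FG,\quad G\mu_{j-1}=FG-(F-1)^2 .$$
With $\mu_j=G-F$ these imply
\begin{align}
\mu_j+F\mu_{j+1}+G\mu_{j-1}&=\beta f_jf_{j+1}\mu_j\ ,\label{id1}\\
\mu_j+F^2\mu_{j+1}+G^2\mu_{j-1}&=2FG\mu_j\ .\label{id2}
\end{align}
For an edge between $j$ and $j+1$, condition (\ref{C2}) reads
$a_j+b_j=\beta$, which is (\ref{f}). For the loop at $j$ it is
(\ref{id1}).

To check (\ref{C3}), introduce the symmetric matrix
$H_{vt}=\sqrt{\mu_v\mu_t}\,w_{uvt}w_{u'vt}$, indexed by the common
neighbours of $u$ and $u'$. The condition becomes
$$(H^2)_{vv'}=\delta_{vv'}+\delta_{uu'}\sqrt{\mu_v\mu_{v'}}/\mu_u\ .$$
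If $\{u,u'\}=\{j-1,j+1\}$, then $H=\sqrt{a_jb_{j-1}}=1$. If
$\{u,u'\}=\{j,j+1\}$, then
$$H=\begin{pmatrix}(-1)^j/f_{j+1}&\sqrt{a_jb_j}\\
\sqrt{a_jb_j}&-(-1)^j/f_{j+1}\end{pmatrix},$$
and $H^2=1$ by (\ref{f}). If $u=u'=j$, put
$s_\pm=\sqrt{\mu_{j\pm1}/\mu_j}$. Then
$$H=\begin{pmatrix}a_{j-1}&b_{j-1}s_-&0\\
b_{j-1}s_-&c_j&a_js_+\\ 0&a_js_+&b_j\end{pmatrix},$$
where the first row and column are omitted for $j=0$. We need
$H^2=1+ss^T$ with $s=(s_-,1,s_+)$.

The off diagonal entries follow from
$$a_jb_{j-1}=a_j(b_j+c_j)=b_{j-1}(a_{j-1}+c_j)=1\ .$$
The central entry is (\ref{id2}). The other two diagonal entries follow
from the identity $(b_j^2-1)\mu_j=(1-a_j^2)\mu_{j+1}$, used at $j$ and
at $j-1$. Both of its sides equal $\mu_j\mu_{j+1}/f_{j+1}^2$.

We take $o=0$ and rescale so that $\mu_o=1$. Equation (\ref{f}) at $j=0$
gives $f_1=(\beta+1)f_0$ and $f_0^2=1/(\beta+2)$. After the rescaling we
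therefore have
\begin{equation}
w_{ooo}^2=c_0={\beta+2\over\beta+1}\ .
\label{wooo}
\end{equation}

\emph{The operators.} Let $O$ be the apex of the cone, and denote the
vertices $(1,0,\{p\})$ and $(0,1,\{\ell\})$ simply by $p$ and $\ell$.
Then $\mu_O=1$, $\mu_p=\mu_\ell=1/q$ and $w_{Op\ell}^2=rS_{\ell p}$. Let
$\alpha_p$ be the step from $O$ to $p$, of sign $+$, and $\alpha_\ell$
the step from $O$ to $\ell$, of sign $-$. We define
\begin{equation}
P_p=n\,\alpha_p\alpha_p^*\ ,\qquad Q_\ell=n\,\alpha_\ell\alpha_\ell^*\ .
\end{equation}
Their first two moments follow from (\ref{tau}).

For two ends the only web is a strand. It has squared norm $n$ and
evaluates to $1$ in both systems. Hence $\tau(P_p)=\tau(Q_\ell)=1$.

The product $P_pP_{p'}$ involves the walk $(O,p,O,p')$, of type $+-+-$.
A basis of webs is given by the pairing $g_1$ which cuts off the arcs
$p$ and $p'$, and the other planar pairing $g_2$. We have
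$\langle g_i,g_i\rangle=n^2$ and $\langle g_1,g_2\rangle=n$. Both webs
evaluate to $1$ in $\Gamma'$, so $z_{\Gamma'}=(g_1+g_2)/(n\beta^2)$. In
$\Gamma$ they evaluate to $1$ and $q\delta_{pp'}$. With
$\kappa=n/\beta^2=N/(q+1)^2$ we obtain
\begin{equation}
\tau(P_pP_{p'})=\kappa(1+q\delta_{pp'})\ .
\label{PP}
\end{equation}
The same computation gives the same formula for the $Q_\ell$.

The product $P_pQ_\ell$ involves the walk $(O,p,O,\ell)$, of type
$+--+$. A basis is given by the pairing $g_1$ and the web $g_2$ with two
trivalent vertices, whose middle strand separates $p$ from $\ell$. Now
$\langle g_1,g_1\rangle=n^2$, $\langle g_1,g_2\rangle=\beta n$ and
$\langle g_2,g_2\rangle=\beta^2n$. In $\Gamma'$ the two webs evaluate to
$1$ and to (\ref{wooo}), whence
$$z_{\Gamma'}={g_1\over n\beta(\beta+1)}+{g_2\over n\beta^2}\ .$$
In $\Gamma$ they evaluate to $1$ and $rS_{\ell p}$. Therefore
\begin{equation}
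\tau(P_pQ_\ell)=1-1/\beta+\kappa rS_{\ell p}\ .
\label{PQ}
\end{equation}

Write $\tilde P_p=P_p-1_O$ and $\tilde Q_\ell=Q_\ell-1_O$. Equations
(\ref{PP}) and (\ref{PQ}) become
\begin{align*}
\tau(\tilde P_p\tilde P_{p'})&=\kappa q\,(\delta_{pp'}-1/N)\ ,\\
\tau(\tilde P_p\tilde Q_\ell)&=\kappa r\,(S_{\ell p}-(q+1)/N)\ .
\end{align*}
So $\sum_p\tilde P_p$ has norm zero, and likewise
$\sum_\ell\tilde Q_\ell$. Moreover the squared norms of
$\sum_{p\in\ell}\tilde P_p$ and of $r\tilde Q_\ell$, and their inner
product, are all equal to $\kappa q^3(q+1)/N$. Their difference thus has
norm zero. The same holds with points and lines exchanged.

We now take the GNS representation of the $*$-algebra generated by the
$\alpha$'s and by $1_O,1_p,1_\ell$. Since $\tau$ is a positive trace,
the elements of norm zero form a two sided ideal and act as zero. In
particular
$\sum_p\alpha_p\alpha_p^*=\sum_\ell\alpha_\ell\alpha_\ell^*=q1_O$, so
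all the generators are bounded. They generate a von Neumann algebra on
which $\tau$ is a trace.

We work in the corner defined by $1_O$, where $\tau$ is a state, and
write $1$ for $1_O$. There $P_p,Q_\ell\geq0$,
$\sum_pP_p=\sum_\ell Q_\ell=N$, and
\begin{equation}
\sum_{p\in\ell}P_p=K+rQ_\ell\ ,\qquad
\sum_{\ell\ni p}Q_\ell=K+rP_p\ .
\label{qbaer}
\end{equation}
After division by $K$ this is exactly (\ref{baer}).

We need one more property, which expresses that $P_p$ has relative rank
at most $1/q$. Let $Y$ be a Hermitian element of the corner, and apply
the Cauchy-Schwarz inequality to $1_p$ and $n\alpha_p^*Y\alpha_p$. Since
$\tau(1_p)=1/q$, we get
\begin{equation}
\tau(YP_pYP_p)\geq q\,\tau(YP_p)^2\ .
\label{rank}
\end{equation}
The same inequality holds for $Q_\ell$.

\section{Measurements and Cirel'son Bounds}\label{bounds}

The operators $P_p$ are not yet measurements, because their sum along a
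vertical line is not a multiple of the identity. We correct this by the
square root construction familiar from state discrimination \cite{HW}.

Alice's setting $x$ is a vertical line. It contains $q$ affine points,
which are her outcomes, and the point $\infty$ common to all vertical
lines. By (\ref{qbaer}), the operator $T_x=\sum_{p\in x}P_p$ obeys
$T_x\geq K>1$. For the affine points $p$ of $x$ we put
\begin{equation}
M_p=T_x^{-1/2}\big(P_p+P_\infty/q\big)T_x^{-1/2}\ .
\end{equation}
These $q$ positive operators sum to $1$. We set $M_p=0$ for the points
at infinity.

Bob's setting $y$ is a point at infinity. It lies on $q$ affine lines,
which are his outcomes, and on the line at infinity. We define $L_\ell$
from the $Q_\ell$ by the dual formula, and set $L_\ell=0$ for the lines
through $\infty$.

We regard $M,L,P,Q$ as vectors with $N$ Hermitian components, with the
inner product $\langle M,P\rangle=\sum_p\tau(M_pP_p)$. Since
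$0\leq M_p\leq1$ and $\sum_pM_p=q$, we have $\|M\|^2\leq q$. Similarly
$\|L\|^2\leq q$. By (\ref{PP}), $\|P\|^2=\|Q\|^2=N^2/(q+1)$.

Let us show that $M$ is nearly parallel to $P$. We drop the term
$P_\infty/q$, apply (\ref{rank}) with $Y=T_x^{-1/2}$, and then use the
Cauchy-Schwarz inequality. Summing over the $q$ affine points of $x$
gives
\begin{align}
\sum_p\tau(M_pP_p)&\geq q\sum_p\tau(T_x^{-1/2}P_p)^2\nonumber\\
&\geq\big(\tau(T_x^{1/2})-\tau(T_x^{-1/2}P_\infty)\big)^2\nonumber\\
&\geq(K^{1/2}-K^{-1/2})^2\ .
\end{align}
The last step uses $T_x\geq K$ and $\tau(P_\infty)=1$. Adding the $q$
settings, we find that the component of $M$ along $P/\|P\|$ is at least
$c\sqrt q$, where
\begin{equation}
c={\sqrt{q(q+1)}\,(1-1/K)^2\over q+1+r}\ .
\end{equation}
The same bound holds for the component of $L$ along $Q/\|Q\|$.

Now (\ref{qbaer}) says that the orthogonal matrix (\ref{U}) maps $P$ to
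$Q$. Thus $UM$ and $L$ both have norm at most $\sqrt q$, and both have a
component at least $c\sqrt q$ along the same unit vector. Their
remaining parts have squared norm at most $q(1-c^2)$, so
$\langle UM,L\rangle\geq q(2c^2-1)$. Since $q^2B^q=\langle SM,L\rangle$
and $S=rU+KJ/N$, we conclude that
\begin{equation}
B^q({\rm com})\geq{2c^2-1\over r}+{1\over q+1+r}\ .
\label{lower}
\end{equation}

It remains to simplify this. Put $\epsilon=1/r$ and suppose that
$q\geq25$, so that $\epsilon\leq1/5$. Then $1/K\leq6\epsilon^2/5$ and
$(1+\epsilon+\epsilon^2)^{-1}\geq1-\epsilon$. Hence
$$c^2\geq(1-\epsilon)^2(1+\epsilon^2)(1-24\epsilon^2/5)
\geq(1-\epsilon)^2(1-4\epsilon^2)\ .$$
The right hand side of (\ref{lower}) is therefore at least
$$\epsilon-3\epsilon^2
-\epsilon^2\big[8\epsilon(1-\epsilon)^2-\epsilon\big]\ .$$
The bracket increases on $[0,1/5]$ and is less than $1$ at $1/5$. So
$B^q({\rm com})\geq\epsilon-4\epsilon^2$. For $q<25$ this value is below
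$1/q$, which random outcomes achieve. This completes the proof of
(\ref{main}).

Let us compare with lhv models when $q$ is prime. A deterministic model
is a choice of $q$ points and $q$ lines. By Theorem 1 of \cite{Lew},
these have at most $3q^{4/3}+2q$ incidences. Commuting measurements thus
exceed the lhv bound by a factor of at least $(1-o(1))\,q^{1/6}/3$.

We finally turn to $q=4$, where no loss occurs at all. Write
$\mathbb F_4=\{0,1,\omega,\bar\omega\}$. Let $\chi$ be $+1$ on $0,1$ and
$-1$ on $\omega,\bar\omega$. Define two qubit Pauli operators by
$A_{x,0}=1$ and the following table of $A_{x,k}$:
$$
\begin{array}{l|rrr}
&k=\omega&k=\bar\omega&k=1\\ \hline
x=0&XI&IX&XX\\
x=1&YI&IY&YY\\
x=\omega&XZ&-ZY&YX\\
x=\bar\omega&-YZ&ZX&XY
\end{array}
$$
In each row the entries commute, and the third is the product of the
first two. Each row therefore defines a four outcome projective
measurement with $\hat M_{x,k}=A_{x,k}$. One also reads from the table
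that $A_{0,y}A_{x,k}A_{0,y}=\chi(kxy)A_{x,k}$.

Let $V={\rm diag}(1,1,1,i)$. Then
\begin{align*}
V(XI)V^\dagger&=(XI+YI+XZ-YZ)/2\ ,\\
V(IX)V^\dagger&=(IX+IY-ZY+ZX)/2\ ,\\
V(XX)V^\dagger&=(XX+YY+YX+XY)/2\ .
\end{align*}
These are half the column sums of the table. Hence for $k\neq0$
\begin{equation}
A_{0,y}VA_{0,k}V^\dagger A_{0,y}={1\over2}\sum_x\chi(kxy)A_{x,k}\ .
\label{four}
\end{equation}
For each $y$ the left hand side is a unitary conjugate of the first row,
so it too defines a projective measurement.

Let the parties share a maximally entangled state of two pairs of
qubits, and let $\hat L_{y,k}$ be the transpose of (\ref{four}). The
$A_{x,k}$ with $k\neq0$ are orthonormal for the normalised trace, so
$\langle\hat M_{x,k}\otimes\hat L_{y,k}\rangle=\chi(kxy)/2$. Equation
(\ref{fourier}) gives $B^4=1/4+3/8=5/8$, which equals the bound
(\ref{upper}). The quantum value for $\mathbb F_4$ is thus exactly
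$5/8$, in the tensor product model as well as the commuting one.

\section{Conclusion}

We have shown that for commuting measurements the Cirel'son bound of the
Buhrman-Massar expression is $q^{-1/2}+O(1/q)$, for every prime power
$q$. The reason is that every finite projective plane admits an exact
operator solution of the equation of a Baer subplane. We have also shown
that the bound (\ref{upper}), although not attained for $q=3$, is
attained for $q=4$ with two pairs of qubits.

Two questions remain. The first is the coefficient of $1/q$, which
(\ref{main}) places between $-4$ and $1$. The second is the finite
dimensional value for large primes. If it is asymptotic to $q^{-1/2}$,
these expressions give unbounded Bell violations with finite dimensional
states. If it is not, then by (\ref{main}) they are an elementary
example separating commuting from tensor product correlations.

\end{document}
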